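\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\title{Filtered $A$-infinity models by two changes of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cirici and Sopena-Gilboy that a filtered dg-algebra has a minimal $A$-infinity model on every page of its spectral sequence. A change of basis realizes the page as a subcomplex, and a quadratic change of coordinates on the bar construction turns this subcomplex into an $A$-infinity subalgebra. The proof does not assume the classical Homotopy Transfer Theorem or the perturbation lemma.
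\end{abstract}

\maketitle

\section{Introduction}
The pages of the spectral sequence of a filtered dg-algebra are algebras, but their products forget much of the original structure. For instance, the Dolbeault cohomology ring of a complex manifold may differ from its de Rham cohomology ring even when the Fr\"olicher spectral sequence degenerates at $E_1$. Cirici and Sopena-Gilboy \cite{CS} showed that the missing information can be stored on any page as an $A_\infty$-structure with controlled weights. This extends Kadeishvili's theorem \cite{Kade} to filtered algebras.

Their proof has three stages. A transfer diagram onto $E_1$ is built by induction on the weight, using mapping cones \cite[Theorem 2.7]{CS}. Markl's transfer theorem \cite{Markl} then gives a model on $E_1$ \cite[Theorem 3.12]{CS}. A second induction, by d\'ecalage, reaches the later pages \cite[Theorem 3.16]{CS}.

We prove these three theorems under the same hypotheses, treating all pages at once. In Theorem \ref{transfer}, Gaussian elimination realizes $E_{r+1}$ as a direct summand $M$ of the complex, with a homotopy $h$ that lowers weights by at most $r$. In Proposition \ref{conj}, a two-line computation shows that after the change of coordinates $Id+h\mu$, where $\mu$ is the product, all operations of arity at least two take values in $M$. So $M$ is a subalgebra, and it is the required model (Theorem \ref{main}). The $A_\infty$-relations need no verification, since the structure is a restriction of a conjugate of the original one. Uniqueness is proved separately in Theorem \ref{unique}.

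Both changes of coordinates have a history. The first is Barannikov's normal form \cite{Bar}, obtained by the column reduction of persistent homology \cite{ZC}; see \cite{YHW} for its relation with spectral sequences. We run it on a well-ordered basis to avoid finiteness assumptions. The second is the Kuranishi map of deformation theory. The idea of proving homotopy transfer by a gauge transformation that pushes all outputs into the retract is due to Dotsenko, Shadrin and Vallette \cite[Section 8]{DSV}, whose argument is the closest to ours (see also \cite{CL}). They work with pre-Lie algebras in characteristic zero and define the gauge by a fixed point equation. We compute with its inverse, which has only two terms. Our contribution is to combine these two ideas so that the perturbation of the differential, the passage from page to page and the appeal to a transfer theorem all become unnecessary.

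Earlier work on $A_\infty$-structures and spectral sequences includes that of Lapin \cite{Lapin} and Herscovich \cite{Her}, and other filtered transfer theorems appear in \cite{FOOO, CCN, Mag}. The standard alternative to the first stage of \cite{CS} is to split the filtration and perturb a contraction of $E_0$. This shortens that stage but leaves the other two. Petersen \cite{Pet} gives a direct proof of unfiltered transfer by removing obstructions one arity at a time, a process replaced here by the single identity (\ref{key}).

\section{Transfer diagrams for filtered complexes}

Throughout, $\kk$ is an arbitrary field and $(A,d,F)$ is a cochain complex over $\kk$ with a decreasing filtration by subcomplexes. As in \cite{CS}, the filtration is exhaustive and bounded below. We only need the latter in each degree: given $n$, we have $F^pA^n=0$ for $p\gg0$. There is no assumption on dimensions.

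\begin{defi}
A linear map has \textit{order $j$} if it sends $F^p$ into $F^{p+j}$ for all $p$, and is \textit{filtered} if it has order $0$. A homogeneous basis of $A$ is \textit{adapted} if its elements have integer \textit{weights} $w(x)$ such that each $F^pA$ is spanned by those of weight $\geq p$.
\end{defi}

\begin{lemm}\label{basis}
Every filtered complex has an adapted basis which is a disjoint union of pairs $\{x,dx\}$ and of singletons $\{z\}$ with $dz=0$.
\end{lemm}
\begin{proof}
In each degree $n$, build an adapted basis by extending a basis of $F^{p+1}A^n$ to one of $F^pA^n$, for decreasing $p$. Well-order it so that each $F^pA^n$ is spanned by an initial segment. Let $\ell(x)$ be the largest basis vector occurring in $x\in A^n$, with $\ell(0)=-\infty$. Any family $(x_e)$ indexed by the basis and satisfying $\ell(x_e)=e$ is again an adapted basis: it is independent because its leading terms are distinct, and by induction on $e$, each $e$ is a combination of the $x_{e'}$ with $e'\leq e$.

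Choose each $x_e$ so that $\ell(dx_e)$ is as small as possible. Then the non-zero $dx_e$ have distinct leading terms. Indeed, if $e'<e$ and $\ell(dx_{e'})=\ell(dx_e)\neq-\infty$, subtracting a multiple of $x_{e'}$ from $x_e$ would lower $\ell(dx_e)$.

Whenever $e=\ell(dx_c)$ for some $c$, the cocycle $dx_c$ was a candidate for $x_e$, so $dx_e=0$ by minimality. Replace every such $x_e$ by $dx_c$. This only exchanges cocycles for cocycles, so no $x_c$ with $dx_c\neq0$ is affected. Now $d$ maps the basis vectors that are not cocycles injectively to basis vectors that are cocycles.
\end{proof}

\begin{theo}\label{transfer}
Let $(A,d,F)$ be a filtered complex and let $r\geq0$. There is a diagram
\[
\begin{tikzcd}[ampersand replacement = \&]
(A,d,F) \arrow[r, shift left, "f"] \arrow[r, shift right, leftarrow, "g" swap] \arrow[loop left, "h"] \& (M,d,F)
\end{tikzcd}
\]
where $g$ is the inclusion of a subcomplex, $f$ is a filtered morphism of complexes, and $h$ has degree $-1$ and order $-r$, such that:
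\begin{enumerate}[(1)]
\item $fg=Id$, $\;Id-gf=dh+hd$, and $fh$, $hg$ and $h^2$ vanish,
\item $M$ is bigraded, with $F^pM^n=\bigoplus_{q\geq p}M^{q,n-q}$, and $d|_M$ has order $r+1$,
\item $f$ and $g$ induce inverse isomorphisms $M^{p,q}=E_{r+1}^{p,q}(M)\cong E_{r+1}^{p,q}(A)$.
\end{enumerate}
For $r=0$, the maps $f$ and $g$ are quasi-isomorphisms on every $F^p$.
\end{theo}
\begin{proof}
Take a basis as in Lemma \ref{basis} and call a pair $\{x,dx\}$ \textit{short} if $w(dx)-w(x)\leq r$. Let $K$ be the span of the short pairs and $M$ the span of the other basis vectors, bigraded by weight and complementary degree. Then $A=M\oplus K$ as filtered complexes. Let $f$ be the projection, set $h(dx)=x$ for each short pair, and let $h$ vanish on all other basis vectors. The order of $h$ and properties (1) and (2) are read off from the basis.

A pair with $w(dx)-w(x)=j$ is cancelled by the differential $d_j$ of the spectral sequence, so $E_{r+1}(K)=0$. By (2), the differentials $d_0,\dots,d_r$ of $M$ vanish. This gives (3). For $r=0$ the homotopy is filtered, so (1) restricts to every $F^p$.
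\end{proof}

The case $r=0$ is \cite[Theorem 2.7]{CS}.

\section{Minimal $A_\infty$-models on every page}\label{SecModels}

From now on $A$ is a filtered dg-algebra, so $F^pA\cdot F^qA\subseteq F^{p+q}A$, and $r\geq0$ is fixed. Tensor products are filtered by adding weights. The following restates \cite[Definition 3.14]{CS} in terms of orders.

\begin{defi}\label{model}
An \textit{$E_r$-minimal $A_\infty$-model} of $A$ is an $A_\infty$-algebra $(M,d,\nu_s)$ on a bigraded vector space, filtered by $F^pM^n=\bigoplus_{q\geq p}M^{q,n-q}$, with an $A_\infty$-morphism $\Gg:M\to A$ such that:
\begin{enumerate}[(a)]
\item $d$ has order $r+1$ and $E_{r+1}(\Gg_1)$ is an isomorphism,
\item $\nu_s$ has order $(2-s)r$ for $s\geq2$, and $\Gg_s$ has order $(1-s)r$ for $s\geq1$.
\end{enumerate}
\end{defi}

We use the coalgebra definition of $A_\infty$-algebras (see \cite[Sections 1.2 and 9.2]{LV}). Let $V=A[1]$ and let $TV=\bigoplus_{s\geq1}V^{\otimes s}$, with the deconcatenation coproduct $\Delta$ and the projection $\pr:TV\to V$. A coderivation of $TV$, or a morphism from a tensor coalgebra to $TV$, is determined by its composite with $\pr$, which may be prescribed freely. An $A_\infty$-structure is a coderivation of degree $1$ and square zero, and an $A_\infty$-morphism is a morphism of the resulting dg-coalgebras. Our dg-algebra corresponds to the coderivation $b$ with
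\[\pr b=d\pr+\mu,\]
where $d$ is the suspended differential and $\mu:TV\to V$ is the suspended product, extended by zero outside $V^{\otimes2}$.

When suspending a filtered space, we also shift its filtration:
\[F^pV:=(F^{p+r}A)[1].\]
An $s$-linear map then has order $j$ after suspension exactly when it had order $j+(1-s)r$ before. Thus $\mu$ has order $r$. Condition (b) says that, after suspension, \textit{the operations have order $r$ and the morphism is filtered}.

Take $M,f,g,h$ from Theorem \ref{transfer} and put $W=M[1]$ and $\pi=gf$. We suspend $h$ with the same sign as $d$, so that $Id-\pi=dh+hd$ on $V$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If an operator $N$ on $TV$ is filtered and strictly lowers word length, then $Id+N$ has the filtered inverse $\sum_{k\geq0}(-N)^k$, a finite sum on each word.
\end{itemize}

\begin{prop}\label{conj}
The coalgebra morphism $\Phi:TV\to TV$ given by $\pr\Phi=\pr+h\mu$ is filtered and has a filtered inverse. The $A_\infty$-structure $\tilde b:=\Phi b\Phi^{-1}$ satisfies
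\[\pr\tilde b=d\pr+\pi\mu\Phi^{-1}.\]
\end{prop}
\begin{proof}
The map $h\mu$ has order $-r+r=0$, so $(*)$ applies to $N=\Phi-Id$. Since $b^2=0$ and $d^2=0$, we have $0=(d\pr+\mu)b=d\mu+\mu b$. Therefore
\begin{equation}\label{key}
\pr\Phi b=\pr b+h\mu b=d\pr+(Id-hd)\mu=d\pr+(dh+\pi)\mu=d\pr\Phi+\pi\mu.
\end{equation}
Compose with $\Phi^{-1}$ on the right.
\end{proof}

\begin{theo}\label{main}
For each $r\geq0$, the filtered dg-algebra $A$ admits an $E_r$-minimal $A_\infty$-model.
\end{theo}
\begin{proof}
By Proposition \ref{conj}, the map $\pr\tilde b$ sends $TW$ into $W$. Hence the coderivation $\tilde b$ preserves $TW$ and defines an $A_\infty$-structure on $M$, and
\[\Gg:=\Phi^{-1}|_{TW}:(TW,\tilde b)\longrightarrow(TV,b)\]
is an $A_\infty$-morphism. On $V$ the map $\Phi$ is the identity and $\mu$ vanishes. So the differential of $M$ is $d$ and $\Gg_1=g$, and (a) holds by Theorem \ref{transfer}. Condition (b) holds because $\Phi^{-1}$ is filtered and $\pi\mu\Phi^{-1}$ has order $r$.
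\end{proof}

This is \cite[Theorem 3.16]{CS}. For $r=0$ all the maps are filtered and $g$ is a quasi-isomorphism on every $F^p$, which gives \cite[Theorem 3.12]{CS}.

\begin{rema}
The identity $\pr\Phi^{-1}=\pr-h\mu\Phi^{-1}$ shows that, for $s\geq2$, the suspended components of the model are
\[\Gg_s=-h\sum_{i+j=s}\mu(\Gg_i\otimes\Gg_j)\quad\text{and}\quad\nu_s=f\sum_{i+j=s}\mu(\Gg_i\otimes\Gg_j).\]
So the model is computed by the usual recursion \cite{Mer, Markl}, as in \cite{CS}.
\end{rema}

\begin{exam}
Let $A=\Lambda(x,y,z)$, with generators of degree and weight $1$, and with $dx=dy=0$ and $dz=-xy$. This is the holomorphic part of the model of the Iwasawa manifold in \cite[Example 4.4]{CS}. Up to a sign, the monomials form a basis as in Lemma \ref{basis}, whose only pair is $\{z,-xy\}$. For $r=0$ this pair is not short and $M=A$. For $r=1$ we get $M=\langle1,x,y,xz,yz,xyz\rangle$ and $h(xy)=-z$, so that $\nu_3(x,x,y)=\pm xz$. The weight drops from $3$ to $2$, which attains the bound in (b).
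\end{exam}

\section{Uniqueness of minimal models}

To compare two models we need a morphism from $A$ back to $M$. The formula below is the familiar one from the tensor trick \cite{GLS}. We justify it by computing its kernel.

\begin{prop}\label{retract}
There is a filtered morphism of dg-coalgebras $P:(TV,\tilde b)\to(TW,\tilde b)$ which is the identity on $TW$ and has linear part $f$.
\end{prop}
\begin{proof}
Write $\tilde b=\partial+t$, where $\partial$ and $t$ are the coderivations extending $d\pr$ and $\pi\mu\Phi^{-1}$. On $V^{\otimes s}$ let
\[\Pi=\pi^{\otimes s}\quad\text{and}\quad H=\sum_{i+1+j=s}\pi^{\otimes i}\otimes h\otimes Id^{\otimes j}.\]
A telescoping sum gives $\partial H+H\partial=Id-\Pi$, and $H^2=H\Pi=\Pi H=0$ because $h^2=h\pi=\pi h=0$. It follows that $H\partial H=H$ and $\Ker\Pi=\Img H+\Img\partial H$.

As $t$ has order $r$ and lowers word length, $U:=Id+tH$ has a filtered inverse by $(*)$. It is the identity on $TW$ and on $V$, and it satisfies $UH=H$ and $U\partial H=\tilde bH$. Hence $P:=\Pi U^{-1}$ is a filtered projection onto $TW$, equal to $f$ on $V$, with kernel
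\[J=\Img H+\Img\tilde bH.\]
Now $\Img H$ is a coideal, since $\Delta H=(H\otimes Id+\Pi\otimes H)\Delta$. As $\tilde b$ is a coderivation of square zero, $J$ is a dg-coideal. So $TW\to TV/J$ is an isomorphism of dg-coalgebras, and it identifies $P$ with the quotient map.
\end{proof}

\begin{theo}\label{unique}
Any two $E_r$-minimal $A_\infty$-models of $A$ are related by an $A_\infty$-isomorphism which, like its inverse, has order $(1-s)r$ in arity $s$.
\end{theo}
\begin{proof}
Let $\Gg':M'\to A$ be any model and put $\Ff:=P\Phi$. The morphism $\Theta:=\Ff\Gg'$ from $M'$ to $M$ is filtered after suspension. Its linear part $\theta=f\Gg'_1$ is an isomorphism on $E_{r+1}$, which for both $M'$ and $M$ is the associated graded space. In particular the filtration of $M'$ is bounded below. By descending induction on $p$ in each degree, $\theta$ is bijective on every $F^p$, so it has a filtered inverse. Now apply $(*)$ to $\Theta\circ T(\theta^{-1})$.
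\end{proof}

\begin{rema}
We have $\Ff\Gg=Id$, and there is also an $A_\infty$-homotopy of order $-r$ between $Id$ and $\Gg\Ff$. Let $\Psi$ be the coalgebra morphism with $\pr\Psi=\pr P+(Id-\pi)\pr$. It is a filtered automorphism by $(*)$, it fixes $TW$, and $\Pi\Psi=P$. From $\pr\Psi\tilde b=d\pr\Psi+\pr tP$ we see that $\hat b:=\Psi\tilde b\Psi^{-1}$ satisfies $\pr\hat b=d\pr+\pr t\Pi$. This is the product of the $A_\infty$-algebra $M$ with the complex $K$, so $\hat b$ commutes with $\Pi$. Then $\hat bH+H\hat b=Id-\Pi$, as both sides are $(\Pi,Id)$-coderivations with projection $(Id-\pi)\pr$. The homotopy is $(\Psi\Phi)^{-1}H\Psi\Phi$.
\end{rema}

\begin{rema}
In characteristic zero, the same proofs give the $C_\infty$- and $L_\infty$-versions of Theorems \ref{main} and \ref{unique}. Replace $TV$ by the cofree conilpotent Lie or cocommutative coalgebra on $V$, respectively. Section \ref{SecModels} only uses cofreeness and word length, so it is unchanged. In Proposition \ref{retract}, let $\hat h$ be the coderivation extending $h$, and take $H=0$ on $TW$ and $H=\hat h/n$ on words with exactly $n\geq1$ letters in $K[1]$ (compare \cite{Berg}). On such words $\partial\hat h+\hat h\partial$ is multiplication by $n$. So the relations between $H$, $\partial$ and $\Pi$ persist, and $\Img H=\Img\hat h$ is again a coideal.
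\end{rema}

\end{document}
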